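# Maximal kNN Coherence of Random Matrices Without Sparsity: Limit Law and Quickest Detection

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the distribution of the maximal $k$-nearest neighbor (kNN) coherence of an elliptically contoured $n\times p$ matrix when $n$ is fixed and $p\to\infty$. Earlier results in this regime require a sparse dispersion matrix. We require only a lower bound on the smallest eigenvalue $\lambda$ of the population correlation matrix. If $\lambda\gg p^{-2(k+1)/(k(n-2))}\log^2p$, a monotone transform of the statistic is close in total variation to an exponential variable with an explicit random rate. If $\lambda\gg p^{-2/(n-2)}$, this rate is asymptotically at least one. The first exponent is optimal for $n\ge4$, and the second threshold is optimal for all $n$. Under a separate assumption on small principal minors, which allows $\lambda$ to be arbitrarily small, the statistic keeps its null limit if and only if the mean squared correlation tends to zero. For quickest change detection (QCD), we obtain a false alarm bound valid for dense pre-change matrices, and we identify which well-conditioned changes the statistic can detect.

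## I. Introduction

In many monitoring problems each observation is a batch of a few samples of a very large number of variables. The maximal kNN coherence $V_k$ summarizes the dependence in such a batch. It is the largest level at which some variable has $k$ others whose sample correlation with it reaches that level in magnitude.

Banerjee, Firouzi and Hero [1] built a QCD procedure on this statistic. Their analysis rests on a limit theorem [1, Theorem 3.1], derived from work of Hero and Rajaratnam [2], [3]. It states that, for a row-sparse dispersion matrix, a known transform $W$ of $V_k$ is approximately exponential with some rate $J$. A change in $J$ is then detected by Lorden's generalized likelihood ratio (GLR) test [5].

Three questions are left open:

1. What is the law of $V_k$ for a dense dispersion matrix, such as one with a common factor?
2. How close to singular may the matrix be?
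3. Which changes in the matrix are visible to $V_k$?

The strongest earlier result that we know of is due to Wei, Rajaratnam and Hero [4]. They corrected the Poisson limit of [3] to a compound Poisson limit, which changes the constant for $k\ge2$. They assume row sparsity and a determinant condition on principal submatrices of order $2k+2$.

For independent and identically distributed points, the relevant Poisson limits are classical [7], [8], [9]. In the different regime $n\to\infty$, equicorrelated populations are treated in [10], [11], where mixed limit laws also occur. Benjamini, Schramm and Sodin [12] proved a Poisson limit near a fixed location for a random projection of nearly orthogonal points. Our Theorem 3.3 is an analogue for near coincidences between points.

We use standard devices: conditioning on a common Gaussian component, the Chen–Stein method [13], and Poisson approximation by a small random perturbation. The contributions are as follows.

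1. We give a nonasymptotic total variation approximation for $W$ with no sparsity assumption (Theorem 3.1). The rate is random, and the parameter $J$ corresponds to its mean.
2. We find when independence makes $V_k$ asymptotically smallest (Theorem 3.2). Counterexamples show that the eigenvalue exponents in both theorems are optimal (Proposition 3.5).
3. We give a necessary and sufficient condition for the null limit (Theorem 3.3). Its sufficiency part contains the limit law for $V_k$ that follows from [4].
4. We derive false alarm and delay bounds for the actual data matrices, rather than for the approximating exponential model (Theorems 4.1 and 4.2).

## II. Problem Description

Fix $n\ge3$ and $k\ge1$, put $d=n-2$, and let $p\ge 2k+2$. The letters $K$ and $c$ denote positive constants that depend only on $n$ and $k$ and may change from line to line. We write TV for the total variation distance between laws.

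A data matrix $\mathbb X\in\mathbb R^{n\times p}$ has density proportional to
$$g\big(\operatorname{tr}[(\mathbb X-\mathbf 1\boldsymbol\mu^T)\Sigma^{-1}(\mathbb X-\mathbf 1\boldsymbol\mu^T)^T]\big),$$
where $\Sigma$ is positive definite and the shaping function $g$ is arbitrary. Let $C=(c_{ij})$ be the correlation matrix of $\Sigma$, and let $C_S$ be its principal submatrix on the index set $S$. Put
$$\lambda=\lambda_{\min}(C),\qquad \omega(C)=\binom p2^{-1}\sum_{i<j}c_{ij}^2 .$$
With $R$ the sample correlation matrix, $V_k$ is the maximum over $i$ of the $k$-th largest of $\{|R_{ij}|:j\ne i\}$.

The matrix $(\mathbb X-\mathbf 1\boldsymbol\mu^T)\Sigma^{-1/2}$ is spherical, and $R$ is invariant under rescaling, so we may take $\mathbb X$ to be Gaussian. After centering and scaling, its columns become centered Gaussian vectors $G_i\in\mathbb R^{d+1}$ with $\mathsf E\,G_iG_j^T=c_{ij}\mathbf I$. Let $U_i$ be the line spanned by $G_i$, and let $\theta\in[0,\pi/2]$ be the angle between lines. Then $|R_{ij}|=\cos\theta(U_i,U_j)$. We write $du$ for the uniform probability measure on lines.

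In the QCD problem, independent data matrices have correlation matrix $C_0$ before an unknown time $\gamma$ and $C_1$ from time $\gamma$ on. A stopping rule $\tau$ sees only the values of $V_k$. Following Pollak [6], it is judged by its mean time to false alarm $\mathsf E_\infty\tau$ and its delay
$$\mathsf D(\tau)=\sup_{\gamma\ge1}\mathsf E_\gamma[\tau-\gamma\mid\tau\ge\gamma].$$

## III. Distribution of the Summary Statistic

For each of the $M=\binom p{k+1}$ index sets $S$ of size $k+1$, define
$$\Theta_S=\min_{i\in S}\max_{j\in S}\theta(U_i,U_j).$$
Then $\arccos V_k=\min_S\Theta_S$. Let $q$ be the distribution function of $\Theta_S$ for independent uniform lines. It is continuous and strictly increasing on $[0,\pi/2]$, and $q(r)\asymp r^{dk}$. Set
$$W_S=Mq(\Theta_S),\qquad W=\min_SW_S=Mq(\arccos V_k).$$
Thus $W$ carries the same information as $V_k$. For $k=1$, the model of [1] says exactly that $W$ is exponential with rate $J$. For $k\ge2$, the function $q$ includes the correction of [4].

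Define $r_t$ by $Mq(r_t)=t$, so that
$$r_t^{dk}\asymp t\,p^{-(k+1)}.$$

We now define the random rate. Since $C-\lambda\mathbf I$ is positive semidefinite, we can write
$$G_i=H_i+\sqrt\lambda\,\xi_i,$$
where the $\xi_i$ are independent standard Gaussian vectors, independent of the Gaussian family $H=(H_i)$. Given $H$, the lines $U_i$ are independent. Their densities are $f_i(u)=f(u;H_i/\sqrt\lambda)$, where
$$f(u;x)=e^{-|x_\perp|^2/2}\,\frac{\mathsf E|x\cdot u+Z|^d}{\mathsf E|Z|^d}.\tag{1}$$
Here a line is represented by a unit vector $u$, the vector $x_\perp$ is the component of $x$ orthogonal to $u$, and $Z$ is standard normal. Put
$$\mathcal J=\frac1M\sum_S\int\prod_{i\in S}f_i(u)\,du .$$

For a $j\times j$ positive definite correlation matrix $B$ and $(Z_1,\dots,Z_j)\sim N(0,B)$, let
$$h(B)=\frac{\mathsf E\prod_i|Z_i|^d}{\det(B)^{d/2}\,(\mathsf E|Z|^d)^j},\qquad J(C)=\frac1M\sum_Sh(C_S).$$
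Finally, let $\mathcal E$ be a standard exponential variable independent of everything else.

**Theorem 3.1.** *For every $C$ we have $\mathsf E\mathcal J=J(C)$, and for every $1\le T\le M$,*
$$\mathrm{TV}\Big(W\wedge T,\ \frac{\mathcal E}{\mathcal J}\wedge T\Big)\le K\Big(\frac{r_T\log p}{\sqrt\lambda}\Big)^{1/(k+2)} .$$
*In particular, $\mathsf P(W>t)-\mathsf Ee^{-t\mathcal J}\to0$ for every $t>0$ whenever*
$$\lambda\,p^{2(k+1)/(dk)}/\log^2p\to\infty .\tag{2}$$

**Theorem 3.2.** *For every $C$,*
$$\mathsf E(1-\mathcal J)_+\le K(p\lambda^{d/2})^{-1/2}.$$
*If $p\lambda^{d/2}\to\infty$, then:*

1. *$\mathrm{TV}(W,\mathcal E/\mathcal J)\to0$, and $\limsup\mathsf P(W>t)\le e^{-t}$ for every $t>0$.*
2. *$W\Rightarrow\mathcal E$ if and only if $\mathcal J\to1$ in probability. In that case the convergence holds in total variation. The condition $J(C)\to1$ is sufficient.*

The next theorem makes no assumption on $\lambda$.

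**Theorem 3.3.** *Let $S$ be a uniformly random index set of size $2k+2$. Suppose that $\det(C_S)^{-d/2}$ is uniformly integrable as $p\to\infty$. Then $W\Rightarrow\mathcal E$ if and only if $\omega(C)\to0$.*

**Corollary 3.4.** *If $\lambda$ is bounded away from zero, the following are equivalent:*

1. *$\omega(C)\to0$;*
2. *$\mathrm{TV}(W,\mathcal E)\to0$;*
3. *$W\Rightarrow\mathcal E/J$ for some constant $J\in(0,\infty)$.*

All proofs are in the Appendix.

### A. Interpretation of the parameter

The number $h(C_S)$ is the joint density of the lines $(U_i)_{i\in S}$ at a point where they all coincide. So $J(C)$ is the finite-$p$ counterpart of the parameter $J$ in [1].

Under (2), Jensen's inequality gives $\mathsf P(W>t)\ge e^{-tJ(C)}-o(1)$. The exponential formula of [1] is therefore a one-sided bound in general. By Corollary 3.4, an exponential limit with rate different from one never arises from well-conditioned matrices.

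For example, let all off-diagonal correlations equal $\rho\in(0,1)$. Then $\lambda=1-\rho$ and
$$\mathcal J=\int f\big(u;\sqrt{\rho/(1-\rho)}\,\xi\big)^{k+1}du,$$
with $\xi$ standard Gaussian in $\mathbb R^{d+1}$. This rate is random and does not depend on $p$.

### B. Discussion on the assumptions

For sample correlation graphs, [4, Sec. II] assumes that $\Sigma$ has at most $s$ nonzero entries per row and that $\mu_*s/p\to0$. Here, for nondiagonal $\Sigma$,
$$\mu_*=\max_{|S|=2k+2}\big(\lambda_{\max}(\Sigma_S)^{2k+2}/\det\Sigma_S\big)^{(n-1)/2}.$$
Under this assumption $1\le\det(C_S)^{-d/2}\le\mu_*$, and $C_S=\mathbf I$ for all but a fraction $Ks/p$ of the sets $S$. Hence $\det(C_S)^{-d/2}\to1$ in $L^1$ and $\omega(C)\to0$, so Theorem 3.3 applies. That theorem also covers matrices with no zero entries. The results of [4] on full count distributions and on partial correlations are outside our scope.

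One might hope to drop the eigenvalue conditions from Theorems 3.1 and 3.2. This is impossible.

**Proposition 3.5.**

1. *Let $n\ge4$. There are matrices with $\lambda=p^{-2(k+1)/(dk)}/\log^2p$ for which $\mathsf P(W>t)$ does not converge, along any subsequence, to a function of the form $\mathsf Ee^{-tY}$, $t>0$, with $Y\in[0,\infty]$. Unless $(n,k)=(4,1)$, they are block sparse of degree $o(p)$.*
2. *Let $n\ge3$. There are $\eta>0$ and matrices with $\lambda=\eta^2p^{-2/d}$ for which $\liminf\mathsf P(W>t)\ge\frac12e^{-t/2}$ for all $t>0$. This exceeds $e^{-t}$ when $t>2\log2$.*

Part 1 also shows that sparsity alone does not give an exponential limit. Some nondegeneracy assumption must be read into [1, Theorem 3.1].

## IV. QCD for Large Scale Random Matrices

Put $L_J(x)=\log J-(J-1)x$ and $I(x)=x-1-\log x$. Fix $J_*>1$ and $A>0$. With $W(i)$ the statistic at time $i$, the one-sided GLR rule used in the simulations of [1] is
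$$\tau_G=\inf\Big\{j:\ \max_{l\le j}\ \sup_{J\ge J_*}\ \sum_{i=l}^jL_J(W(i))>A\Big\}.$$
All limits in this section are as $p\to\infty$ with $A$ fixed.

### A. Mean time to false alarm

Let $1<J_0<(J_*-1)/\log J_*$. Let $\kappa\in(0,1)$ be the positive root of
$$J_*^{\kappa}=1+\kappa(J_*-1)/J_0,$$
and put $\kappa'=I(J_0/J_*)/I(1/J_*)$.

**Theorem 4.1.** *We have $\kappa'>\kappa$. If $C_0$ satisfies (2) and $J(C_0)\le J_0$, then*
$$\liminf\mathsf E_\infty\tau_G\ \ge\ \Big(e^{-\kappa A}+\frac{A}{I(1/J_*)}\,e^{-\kappa'A}\Big)^{-1}.$$

The right side is asymptotic to $e^{\kappa A}$ as $A\to\infty$. For comparison, [1, Theorem 4.2] treats general exponential families and gives a bound of order $e^{\kappa A}/A$ in the present one. Theorem 4.1 removes the factor $A$ for this rule, and it allows dense $C_0$, for which $W$ need not be exponential.

### B. Average detection delay

**Theorem 4.2.** *Suppose that the smallest eigenvalues of $C_0$ and $C_1$ are bounded away from zero and that $\omega(C_0)\to0$.*

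1. *If $\omega(C_1)\to0$, then every sequence of rules based on $V_k$ with $\mathsf E_\infty\tau\ge\beta$ satisfies $\liminf\mathsf D(\tau)\ge\beta-1$.*
2. *If $\liminf\omega(C_1)>0$, then $w=\limsup\mathsf E\min(1,1/\mathcal J)$, computed from $C_1$, lies in $(0,1)$. For $1<J_*\le1/w$,*
$$\liminf\mathsf E_\infty\tau_G\ge\frac{e^A}{1+A/I(1/J_*)},\qquad \limsup\mathsf D(\tau_G)\le\frac{A+\log(1/w)}{I(w)} .$$

A rule that ignores the data and stops at a geometric time of mean $\beta$ has delay $\beta-1$. So in the first case, which includes every well-conditioned row-sparse change, $V_k$ is asymptotically useless. In the second case the delay is $O(\log\beta)$. These are limit statements and do not conflict with the simulations at $p=100$ in [1].

## V. Conclusions and Future Work

For fixed $n$, sparsity plays no role in the limit law of the maximal kNN coherence. The law is a mixture of exponentials throughout a range of smallest eigenvalues whose exponent is optimal. Among well-conditioned matrices, the statistic detects exactly the departures from independence that have nonvanishing mean squared correlation.

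Two points remain open. A logarithmic gap separates (2) from Proposition 3.5(1). We also do not know whether $J(C)\to1$ by itself implies $W\Rightarrow\mathcal E$. Theorems 3.2 and 3.3 give this implication under either of their hypotheses.

## Appendix

Suppose that $G_1,\dots,G_j$ have a nonsingular joint Gaussian density $\phi$, with arbitrary means. By polar coordinates, their lines have joint density
$$\big((2\pi)^{-d/2}\mathsf E|Z|^d\big)^{-j}\int_{\mathbb R^j}\phi(s_1u_1,\dots,s_ju_j)\prod_i|s_i|^d\,ds.\tag{3}$$
This expression is jointly continuous in the lines, the means and the covariance. It equals $1$ for independent centered isotropic vectors, and it gives (1) when $j=1$. For centered vectors with correlation matrix $B$, it equals $h(B)$ when $u_1=\dots=u_j$.

Let $e_{k+1}$ be the elementary symmetric polynomial of degree $k+1$. Summing over distinct indices one at a time gives, for $a_i\ge0$,
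$$(k+1)!\,e_{k+1}(a)\ge\Big(\sum_ia_i-k\max_ia_i\Big)_+^{k+1}.\tag{4}$$

**Lemma 1.** *Let $G_1,\dots,G_j$, with $2\le j\le2k+2$, be centered with $\mathsf E\,G_iG_l^T=b_{il}\mathbf I$, where $B=(b_{il})$ is a positive definite correlation matrix. Let $\sigma_i^2$ be the conditional variance of a coordinate of $G_i$ given $G_1,\dots,G_{i-1}$.*

1. *$1+\frac d2b_{12}^2\le h(B)\le K\det(B)^{-d/2}$.*
2. *Let $F\subset\{2,\dots,j\}$, and assign to each $i\in F$ an index $i'<i$. Then*
$$\mathsf P\big(\theta(U_i,U_{i'})\le r\text{ for all }i\in F\big)\le K\prod_{i\in F}(r/\sigma_i)^d\le Kr^{d|F|}\det(B)^{-d/2}.$$

*Proof.* Note that $\sigma_i\le1$ and $\prod_i\sigma_i^2=\det B$.

1) The upper bound follows from Hölder's inequality. For the lower bound, apply $\mathsf E|a+\sigma Z|^d\ge\sigma^d\mathsf E|Z|^d$ conditionally to $Z_j,\dots,Z_3$ in turn. Also $\mathsf E|Z_1Z_2|^d\ge(\mathsf E|Z|^d)^2$, because the Hermite expansion of $|z|^d$ has only even terms. Hence $h(B)\ge(1-b_{12}^2)^{-d/2}\ge1+\frac d2b_{12}^2$.

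2) By the Cholesky factorization, $G$ is a triangular linear image of a standard Gaussian vector $\xi$, with $|G_i|\le|\xi|$. The event is invariant under scaling of $\xi$, so it is independent of $|\xi|$. We may therefore intersect it with $\{|\xi|\le1\}$ at the cost of a constant factor. On this intersection, for each $i\in F$, the component of $G_i$ orthogonal to $U_{i'}$ has norm at most $r$. Given $G_1,\dots,G_{i-1}$, that has probability at most $K(r/\sigma_i)^d$. Multiplying these bounds proves the claim. ∎

### Proof of Theorem 3.1

By (3) and Tonelli's theorem, $\mathsf E\prod_{i\in S}f_i(u)=h(C_S)$. Hence $\mathsf E\mathcal J=J(C)$.

Put $r=r_T$ and $\zeta=r\log p/\sqrt\lambda$. We may assume that $\zeta$ is smaller than a suitable constant. Since $r\ge cp^{-2}$ and $\lambda\le1$, we have $\zeta\ge cp^{-2}$ and $\lambda^{-1/2}\le Kp^2$. The event $\max_i|H_i|\le3\sqrt{\log p}$ has probability at least $1-Kp^{-2}$. We condition on an $H$ in this event for the rest of the proof.

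*Step 1: regularity.* Let $x=H_i/\sqrt\lambda$, so that $1+|x|\le K\sqrt{\log p/\lambda}\le Kp^3$. The function $a\mapsto\log\mathsf E|a+Z|^d$ has bounded derivative. Thus (1) gives
$$f_i\le K(1+|x|)^de^{-|x_\perp|^2/2},\qquad|\nabla\log f_i|\le K(1+|x|)\,|x_\perp|.\tag{5}$$
Put $g_i=f_i+p^{-b}$ with $b=3dk+k+3$, and let $K_1$ be a large constant. Where $|x_\perp|\le K_1\sqrt{\log p}$, we have $|\nabla\log g_i|\le K\log p/\sqrt\lambda$. Elsewhere $|\nabla f_i|\le Kp^{-b}$, so $|\nabla\log g_i|\le K$. Therefore
$$\log g_i\text{ is }(K\zeta/r)\text{-Lipschitz},\qquad r^dg_i\le K\zeta^d.\tag{6}$$
Since $g_i\le Kp^{3d}$, replacing each $f_i$ by $g_i$ changes a product of $k+1$ factors by at most $Kp^{-2}/M$.

*Step 2: the intensity.* Put $\ell=\log(1/\zeta)$ and $t=\min(T,\ell/\mathcal J)$. For a Borel set $B\subset[0,t]$, consider the configurations of $k+1$ lines with $W_S\in B$.

This set is rotation invariant and has uniform measure $|B|/M$. Its first marginal is therefore $(|B|/M)\,du$. The lines in each such configuration are within $2r$ of one another. By (6), the measure $\nu(B)=\sum_S\mathsf P(W_S\in B\mid H)$ satisfies
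$$\nu(B)=|B|\big(e^{O(\zeta)}\mathcal J+O(p^{-2}/M)\big).$$
So $\nu([0,t])\le K\ell$, and $\nu$ differs from $\mathcal J\,dx$ on $[0,t]$ by at most $K\ell\zeta$ in total variation.

*Step 3: no line has many close neighbors.* Put $a_i(u)=r_t^dg_i(u)$. Since $Mr_t^{dk}\le Kt$,
$$\int e_{k+1}(a(u))\,du\le Kr_t^d\,t\,(\mathcal J+Kp^{-2}/M)\le K\ell\,r^d .$$
By (6), $e_{k+1}(a(u))$ is comparable to its maximum on a ball of radius $r/\zeta<1$. This ball has measure at least $c(r/\zeta)^d$. Hence $\max_ue_{k+1}(a(u))\le K\ell\zeta^d$.

Set $\delta=(\ell\zeta)^{1/(k+1)}$. Then (4) and (6) give $\sum_ia_i(u)\le K\delta$ for every $u$. Using (6) again,
$$\sum_i\mathsf P\big(\theta(U_i,u)\le2r_t\mid H\big)\le K\delta\quad\text{for every line }u.\tag{7}$$

*Step 4: Poisson approximation.* We use the following form of [13, Theorem 2]. Let $(Y_\alpha)$ be a finite family of indicators, each independent of the family of those outside a neighborhood $N_\alpha\ni\alpha$. Then $(Y_\alpha)$ is within $4(b_1+b_2)$ in total variation of independent Poisson variables with the same means, where
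$$b_1=\sum_\alpha\sum_{\beta\in N_\alpha}\mathsf EY_\alpha\,\mathsf EY_\beta,\qquad b_2=\sum_\alpha\sum_{\beta\in N_\alpha\setminus\{\alpha\}}\mathsf E\,Y_\alpha Y_\beta .$$

Partition $[0,t]$ into intervals $B_j$, and take the indicators $\mathbf 1\{W_S\in B_j\}$. Two of them are neighbors when their index sets meet.

If $W_{S'}\le t$ and $i\in S'$, then all lines of $S'$ are within $2r_t$ of $U_i$. So (7) gives $\sum_{S'\ni i}\mathsf P(W_{S'}\le t\mid H)\le(K\delta)^k$, and $b_1\le K\ell\delta$. A set $S'\ne S$ that meets $S$ has between $1$ and $k$ new indices. Conditioning on the lines of $S$ and applying (7) to these indices gives $b_2\le K\ell\delta$.

By Step 2, the numbers of values $W_S$ in the intervals are therefore within $K\ell\delta$ of the corresponding counts of a Poisson process of rate $\mathcal J$. These counts determine which interval, if any, contains the first point. The bound does not depend on the partition, so refining it gives
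$$\mathrm{TV}\big(W\wedge t,\ (\mathcal E/\mathcal J)\wedge t\big)\le K\ell\delta$$
conditionally on $H$.

If $t<T$, then $\mathsf P(\mathcal E/\mathcal J\ge t\mid H)=\zeta$, so replacing $t$ by $T$ costs at most $\zeta$. Finally $\ell\delta\le K\zeta^{1/(k+2)}$. Averaging over $H$ completes the proof. ∎

### Proof of Theorem 3.2

We may assume that $y=p\lambda^{d/2}\ge1$. Let $F=\{i:|H_i|\le y^{1/(2d)}\}$. By Markov's inequality, $\mathsf E(1-|F|/p)\le Ky^{-1/2}$. For $i\in F$, the first bound in (5), which holds for every $x$, gives $f_i\le Kpy^{-1/2}$.

Each $f_i$ integrates to one. So (4) and Jensen's inequality give
$$\mathcal J\ge\int\Big(\frac1p\sum_{i\in F}f_i(u)-Ky^{-1/2}\Big)_+^{k+1}du\ge\Big(\frac{|F|}p-Ky^{-1/2}\Big)_+^{k+1}.$$
This proves the first assertion.

If $y\to\infty$, then (2) holds and $\limsup\mathsf Ee^{-t\mathcal J}\le e^{-t}$. Part 1 follows from Theorem 3.1 by letting $p\to\infty$ and then $T\to\infty$. Part 2 follows from the continuity theorem for Laplace transforms and the identity
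$$\mathsf E|\mathcal J-1|=J(C)-1+2\,\mathsf E(1-\mathcal J)_+.\qquad∎$$

### Proof of Theorem 3.3

Write $D_S=\det(C_S)^{-d/2}$, which increases with $S$. Uniform integrability therefore holds for every set size $j\le2k+2$. In particular, the sum of $D_S$ over all $j$-sets is $O(p^j)$, and the sum over any family of $o(p^j)$ of them is $o(p^j)$.

Fix $t>0$ and put $r=r_t$. For fixed $b\ge1$, Lemma 1 gives
$$\mathsf P(\Theta_S\le br)\le K(br)^{dk}D_S,\qquad\mathsf P(\Theta_S\le br,\ \Theta_{S'}\le br)\le K(br)^{2dk}D_{S\cup S'}\tag{8}$$
for disjoint $S,S'$. If $S\ne S'$ overlap and $|S\cup S'|=j$, the joint probability is at most $K(br)^{d(j-1)}D_{S\cup S'}$. Since $j\ge k+2$, the sum over all such pairs is
$$O\big(p^{\,j-(k+1)(j-1)/k}\big)=O\big(p^{(k+1-j)/k}\big)=o(1).\tag{9}$$

*Necessity.* Let $N$ be the number of sets $S$ with $W_S\le t$. For each $L$, the matrices $C_S$ with $D_S\le L$ lie in a compact set of positive definite matrices. On this set, continuity of (3) gives $\mathsf P(W_S\le t)=(h(C_S)+o(1))\,t/M$ uniformly. The other sets are controlled by (8), Lemma 1(1) and uniform integrability. Thus $\mathsf EN=tJ(C)+o(1)$.

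By (8) and (9), $\mathsf EN(N-1)\le K't^2+o(1)$ with $K'$ independent of $t$. If $W\Rightarrow\mathcal E$, Bonferroni's inequality gives
$$t\ge1-e^{-t}\ge t\limsup J(C)-K't^2 .$$
Letting $t\downarrow0$ yields $\limsup J(C)\le1$. Lemma 1(1) gives $J(C)\ge1+\frac d2\omega(C)$, so $\omega(C)\to0$.

*Sufficiency.* Suppose that $\omega=\omega(C)\to0$. Call an index set *good* if $|c_{ij}|\le\omega^{1/4}$ for all distinct $i,j$ in it. Among sets of any fixed size, the fraction that are not good tends to zero.

Fix $b>a>2$ and put $\alpha=ar$. Write
$$G=\sqrt{1-\alpha^2}\,G'+\alpha G'',$$
where $G'$ and $G''$ are independent copies of $G$. Define
$$\mathcal K=\{S:\Theta_S(G')\le br\},\qquad Y_S=\mathbf 1\{\Theta_S(G)\le r\},\qquad\pi_S=\mathsf E[Y_S\mid G'].$$
Let $\mathcal A$ be the event that the members of $\mathcal K$ are good and pairwise disjoint, and that the union of any two is good. By (8) and (9),
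$$\mathsf P(\mathcal A)\to1,\qquad\mathsf E|\mathcal K|^2=O(1).\tag{10}$$

*Step 1: sets outside $\mathcal K$.* We claim that
$$\sum_S\mathsf P(Y_S=1,\ S\notin\mathcal K)\le t\,\varepsilon(b/a)+o(1),\tag{11}$$
where $\varepsilon(x)\to0$ as $x\to\infty$. Sets that are not good contribute $o(1)$, by (8).

The family $G^*=\alpha G'-\sqrt{1-\alpha^2}\,G''$ is an independent copy of $G$, and $G'=\sqrt{1-\alpha^2}\,G+\alpha G^*$. If $Y_S=1$ and $S\notin\mathcal K$, then for some $i\in S$ the lines of $G_i$ and $G_i'$ differ by an angle of at least $br/4$. This forces $|G_i^*|\ge c(b/a)|G_i|$.

For good $S$ and large $p$, the density of $(G_S,G_S^*)$ is at most $K$ times that of independent $N(0,2\mathbf I)$ vectors. Under the latter law, lengths are independent of lines. The probability for this $S$ is thus at most $q(r)\varepsilon(b/a)$, and (11) follows.

*Step 2: moments of $\pi_S$.* Let $\tilde G$ be a copy of $G$ built from the same $G'$ and a fresh $G''$. Then
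$$\mathsf E\pi_S\pi_{S'}=\mathsf P\big(\Theta_S(G)\le r,\ \Theta_{S'}(\tilde G)\le r\big).$$
By continuity of (3) at the identity matrix,
$$\mathsf E\pi_S=(1+o(1))\,t/M,\qquad\mathsf E\pi_S\pi_{S'}=(1+o(1))\,(t/M)^2,$$
uniformly over good $S$ and over disjoint pairs with good union.

For good $S=S'$, apply Lemma 1(2) to the vectors $G_S$ followed by the vectors $\tilde G_S$. The conditional variances are at least $1/2$ in the first group and at least $\alpha^2/2$ in the second. Hence
$$\mathsf E\pi_S^2\le Kr^{dk}(r/\alpha)^{dk}\le Ka^{-dk}\,t/M.\tag{12}$$

Put $\Pi=\mathbf 1_{\mathcal A}\sum_{S\in\mathcal K}\pi_S$. By (10), $\mathsf E[|\mathcal K|\mathbf 1_{\mathcal A^c}]\to0$. With (11), this gives $\mathsf E\Pi\ge t-t\varepsilon(b/a)-o(1)$. The second moment estimates give $\mathsf E\Pi^2\le t^2+Kta^{-dk}+o(1)$. Therefore
$$\mathsf E(\Pi-t)^2\le2t^2\varepsilon(b/a)+Kta^{-dk}+o(1).\tag{13}$$

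*Step 3: conditional independence.* Fix $L$, and condition on a $G'$ in $\mathcal A\cap\{|\mathcal K|\le L\}$. The vectors $G_i''$ indexed by the members of $\mathcal K$ are bounded in number, and their correlations are at most $\omega^{1/4}$ in magnitude. Making the groups $G''_S$, $S\in\mathcal K$, independent therefore changes their joint law by $o(1)$ in total variation, uniformly in $G'$. Thus
$$\mathsf P(Y_S=0\text{ for all }S\in\mathcal K\mid G')=\prod_{S\in\mathcal K}(1-\pi_S)+o(1).$$
The product differs from $e^{-\Pi}$ by at most $\sum_{S\in\mathcal K}\pi_S^2$.

Let $p\to\infty$ and then $L\to\infty$, using (10)–(13). We obtain
$$\limsup|\mathsf P(W>t)-e^{-t}|\le t\varepsilon(b/a)+Kta^{-dk}+\big(2t^2\varepsilon(b/a)+Kta^{-dk}\big)^{1/2}.$$
Now let $b\to\infty$ and then $a\to\infty$. ∎

### Proof of Corollary 3.4

Statements 1 and 2 are equivalent by Theorems 3.2 and 3.3, and 2 implies 3.

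Assume 3. By Theorems 3.1 and 3.2, $\mathcal J\to J$ in probability and $J\ge1$. It remains to show that $J\le1$.

Fix an integer $m$. Split $C-\lambda\mathbf I=C'+C''$ spectrally, with $C'$ carrying the $m$ largest eigenvalues. Then $\operatorname{tr}(C''^2)\le p^2/m$. Correspondingly $H=H'+H''$, where $H'$ is a linear function of a standard Gaussian vector $z\in\mathbb R^{m(d+1)}$ and $|H_i'|\le|z|$.

Given $z$, the $G_i$ have means $H_i'$ and covariance matrix $B=\lambda\mathbf I+C''$ across indices. So $\mathsf E[\mathcal J\mid z]$ is the average over $S$ of the integral of (3) along $u_1=\dots=u_{k+1}$. This integral is a continuous function of the means and of $B_S$, and these range over a fixed compact set when $|z|\le1$. It equals $1$ when the means vanish and $B_S$ is diagonal.

The mean square of the off-diagonal entries of $B$ is at most $2/m$. Given $\varepsilon>0$, we can therefore choose $m$ and $\delta>0$ so that $\mathsf E[\mathcal J\mid z]\le1+\varepsilon$ on $\{|z|\le\delta\}$ for all large $p$. This event has a positive probability that does not depend on $p$. Since $\mathcal J\to J$ in probability, $J\le1+\varepsilon$. ∎

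### Proof of Proposition 3.5

1) Let $s=\lfloor p^{(k+1)/(dk)}\rfloor$. Since $d\ge2$, we have $s\le p$, and $s=o(p)$ unless $(n,k)=(4,1)$. For $i\le s$ put
$$G_i=\sqrt{1-\lambda}\,\big(\Gamma_1\cos(\pi i/s)+\Gamma_2\sin(\pi i/s)\big)+\sqrt\lambda\,\xi_i,$$
and put $G_i=\xi_i$ for $i>s$. All the $\Gamma$'s and $\xi$'s are independent standard Gaussian vectors. The smallest eigenvalue is $\lambda$.

The noise terms turn the first $s$ lines by at most $O_{\mathsf P}(\sqrt{\lambda\log p})=o_{\mathsf P}(1/s)$. Without the noise these lines lie in a plane, so some $k+1$ of them lie in an arc of length at most $k\pi/s$. Hence $\mathsf P(W>T_0)\to0$ for a constant $T_0$.

With probability at least $3/4$, the singular values of $[\Gamma_1,\Gamma_2]$ lie in a fixed interval $[c,K]$. So with probability at least $3/4-o(1)$, the first $s$ lines are $c/s$-separated. Choose a fixed $t\in(0,1/4)$ so small that $2r_t<c/s$. On the separation event, $W\le t$ requires $W_S\le t$ for a set $S$ with at most one index in $\{1,\dots,s\}$. Each such $W_S$ is uniform on $[0,M]$. Hence $\liminf\mathsf P(W>t)\ge3/4-t>0$.

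A function $\mathsf Ee^{-tY}$ that vanishes at $T_0$ vanishes for all $t>0$, so no subsequential limit has this form.

2) Choose unit vectors $v_1,\dots,v_p\in\mathbb R^{d+1}$ whose lines are $cp^{-1/d}$-separated. Put $c_{ij}=(1-\lambda)\,v_i\cdot v_j$ for $i\ne j$. For large $p$ the smallest eigenvalue is $\lambda$, and $H_i=\sqrt{1-\lambda}\,\Gamma v_i$ with $\Gamma$ a square standard Gaussian matrix.

With probability at least $1/2$, the singular values of $\Gamma$ lie in a fixed interval $[c,K]$. On this event the lines of the $H_i$ are $(c\sqrt\lambda/\eta)$-separated, and (5) gives
$$f_i(u)\le K\lambda^{-d/2}\exp\big(-c\,\theta(u,H_i)^2/\lambda\big).$$
For each $u$, omit one index whose line is nearest to $u$. Counting the remaining lines in annuli around $u$ shows that their $f_i(u)$ sum to at most
$$K\lambda^{-d/2}\sum_{j\ge1}j^de^{-cj^2/\eta^2}=p\,\delta(\eta),$$
where $\delta(\eta)\to0$ as $\eta\to0$.

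Every $(k+1)$-set contains at least $k$ remaining indices. Thus $e_{k+1}(f)\le(p\delta(\eta))^k\sum_if_i$, and $\mathcal J\le K\delta(\eta)^k\le1/2$ for small $\eta$. Condition (2) holds, so Theorem 3.1 gives the claim. ∎

### Proof of Theorem 4.1

Put $x_*=1/J_*$. We first record two facts.

The ratio $I(J_0x)/I(x)=1-L_{J_0}(x)/I(x)$ decreases on $(0,1/J_0)$. Indeed, with $J=1/x>J_0$, the derivative of $L_{J_0}/I$ has the sign of $(J-1)\log J_0-(J_0-1)\log J$, which is positive.

Next,
$$I(J_0x_*)=\max_{y\ge0}\big[\log(1+y/J_0)-yx_*\big],$$
with unique maximizer $y=J_*-J_0$. At $y=\kappa(J_*-1)$ the bracket equals $\kappa I(x_*)$. If these two values of $y$ coincided, we would have $J_0=J_*^{1-\kappa}=\kappa+(1-\kappa)J_*$, contradicting the strict inequality between arithmetic and geometric means. Hence $\kappa'>\kappa$.

Suppose first that the observations are exponential with rate $J_0$, and let $\bar W_j$ be the mean of the first $j$. Let $N$ be the first $j$ with $j\sup_{J\ge J_*}L_J(\bar W_j)>A$.

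If this inequality holds and either $\bar W_j\ge x_*$ or $j\ge A/I(x_*)$, then $jL_{J_*}(\bar W_j)>A$. The process $\exp(\kappa jL_{J_*}(\bar W_j))$ is a mean-one martingale. So the probability that this ever happens is at most $e^{-\kappa A}$.

In the remaining case $j<A/I(x_*)$ and $\bar W_j<x_j$, where $x_j<x_*$ solves $jI(x_j)=A$. By Chernoff's bound and the monotonicity above, this has probability at most $e^{-jI(J_0x_j)}\le e^{-\kappa'A}$. Thus
$$\mathsf P(N<\infty)\le e^{-\kappa A}+\frac A{I(x_*)}e^{-\kappa'A}.$$
For i.i.d. data, Lorden [5, Theorem 2] shows that starting a copy of $N$ at every time, and stopping when one of them stops, has mean at least $1/\mathsf P(N<\infty)$. That rule is $\tau_G$, so the bound holds for exponential data.

For the actual data, note that $\{\tau_G>j\}$ is an increasing event in the first $j$ observations. By Jensen's inequality, $\mathcal E/\mathcal J$ stochastically dominates $\mathcal E/J_0$. Truncate the observations at $T$, apply Theorem 3.1, and let $p\to\infty$ and then $T\to\infty$. This shows that $\liminf\mathsf P_\infty(\tau_G>j)$ is at least the corresponding probability for exponential data. Summing over $j$ with Fatou's lemma finishes the proof. ∎

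### Proof of Theorem 4.2

1) By Corollary 3.4, the distance $\delta$ in total variation between the pre- and post-change laws of $W$ tends to zero. Suppose that $\mathsf D(\tau)\le D<\beta-1$ along a subsequence, and fix a positive integer $L\ge4D$. By Markov's inequality, for every $\gamma$ and all large $p$,
$$\mathsf P_\infty(\tau\ge\gamma+L\mid\tau\ge\gamma)\le\mathsf P_\gamma(\tau\ge\gamma+L\mid\tau\ge\gamma)+L\delta\le\tfrac12 .$$
So $\tau$ has uniformly geometric tails under $\mathsf P_\infty$. Also $\mathsf P_\infty(\tau>j)\le\mathsf P_1(\tau>j)+j\delta$ for each $j$. Hence $\mathsf E_\infty\tau\le\mathsf E_1\tau+o(1)\le D+1+o(1)$, a contradiction.

2) Continuity of $h$ gives $J(C_0)\to1$. The false alarm bound follows from Theorem 4.1 by letting $J_0\downarrow1$.

Since $\mathsf E\mathcal J=J(C_1)$ is bounded, $w>0$. If $w=1$, then Theorem 3.2 gives $\mathcal J\to1$ in probability along a subsequence, contradicting Corollary 3.4. So $w<1$.

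Restarting the rule at the change point can only postpone the alarm, so $\mathsf D(\tau_G)\le\mathsf E_1\tau_G$. By Theorem 3.2, the post-change law of $W$ is within $o(1)$ in total variation of that of $\hat W=\mathcal E/\max(\mathcal J,1)$. A single sufficiently small observation stops $\tau_G$. Hence $\tau_G$ has uniformly geometric tails under both laws, and its means under them differ by $o(1)$.

The increments $L_{1/w}(\hat W)$ are at most $\log(1/w)$ and have mean at least $I(w)-o(1)$. The rule stops no later than the first time their sum exceeds $A$. Wald's identity bounds the mean of this time by $(A+\log(1/w))/(I(w)-o(1))$. ∎
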